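\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calD}{\mathcal D}
\newcommand{\frh}{\mathfrak h}
\newcommand{\dotT}{\dot T^*}
\newcommand{\sfH}{\mathsf H}
\newcommand{\Lb}{\bar{\mathsf L}}
\newcommand{\lr}{\overleftrightarrow{\partial}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
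\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Failure of quantum null energy inequalities]{Metric variations and the failure of quantum null energy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask for which metric variations the smeared stress-energy tensor of a quantum field is bounded below.
Consider a four-dimensional conformal field theory whose stress tensor three-point function is not a multiple of that of the Maxwell field, for instance any theory with $a/c\ne31/18$. We prove that its null energy, smeared over two null directions or along an inertial worldline, is unbounded below for every compactly supported weight. The double smeared null energy condition is therefore false in all these theories, interacting or not.
For the free Dirac field even a spacetime average has no lower bound: along a shearing family of null hypersurfaces the null energy can be made arbitrarily negative at every point of a fixed open set.
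The corresponding metric variations lie on the boundary of the averaged null-positive cone. On spatially compact spacetimes we show that the Dirac field obeys an energy inequality throughout the interior of this cone, and that the polar cone is exactly the parameter wavefront set of its scattering matrix on Fock space.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $(M,g)$ be a globally hyperbolic spacetime of dimension $d$. The response of a quantum field to a compactly supported variation $h$ of the metric is generated by the smeared stress-energy tensor
\[
 \mathbf T(h)=\frac12\int_M h^{\mu\nu}T_{\mu\nu}\,\der\mathrm{Vol}_g .
\]
A \emph{quantum energy inequality} for $h$ is a lower bound on the expectation value of $\mathbf T(h)$ that does not depend on the state. Strohmaier \cite{S26} has shown that the singular directions of Cauchy evolution, viewed as a function of the metric, are given by the integrals of $h(\dot\gamma,\dot\gamma)$ along null geodesics $\gamma$. He deduced polar-cone bounds resembling the spectrum condition he had proposed in \cite{S25}. This suggests that energy is positive in the directions $h$ for which all these integrals are nonnegative. The most important such directions are $h=F\,\ell\otimes\ell$, with $F\ge0$ and $\ell$ null, because the null energy $T(\ell,\ell)$ is the source term in the Raychaudhuri equation and in Penrose's singularity theorem.

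Quantum energy inequalities go back to Ford \cite{Ford}. For the minimally coupled scalar field in four dimensions, Fewster and Roman \cite{FewsterRoman} proved that the null energy has no lower bound on null segments, but does have one on timelike curves. Bounds for spacetime averages are in \cite{FewsterSmith}. Fliss and Freivogel \cite{FF} proposed that in quantum field theory the null energy becomes bounded below once it is smeared over two null directions. This \emph{double smeared null energy condition} (DSNEC) was proved for minimally coupled free scalars by Fliss, Freivogel and Kontou \cite{FFK}, who put it forward as a basis for semiclassical singularity theorems. It was known to fail for non-minimally coupled scalars, which violate the null energy condition already classically.

Much less is known for other fields. Two-dimensional conformal theories obey null energy inequalities \cite{FewsterHollands}. In higher dimensions, evidence for a bound proportional to the central charge is given in \cite{FFKP}, and inequalities of a different form are derived from entropy considerations in \cite{FlissRolph}. For the Dirac field, inequalities for the energy density were proved in \cite{FewsterVerch,Smith}, and a proof of the DSNEC was claimed in \cite{FG}. Single positive-frequency Dirac solutions with negative null energy are discussed in \cite{Weinbaum}.

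We show that null energy inequalities are the exception. They fail in all four-dimensional conformal field theories apart from one extremal case, and they fail for free fermions even after averaging over a spacetime volume. We also determine what remains true for fermions, and find that strict positivity of the ray integrals is the right condition.

We begin with conformal theories. On four-dimensional Minkowski space put $u=t-z$ and $v=t+z$, so that the metric is $\der u\,\der v-|\der y|^2$ with $y\in\R^2$. By a \emph{conformal field theory} we mean a Wightman theory of a Hermitian, symmetric, traceless and conserved field $T_{\mu\nu}$ of dimension four that is conformally covariant in the sense of L\"uscher and Mack \cite{LM}. Thus the universal cover of the conformal group acts by a unitary positive-energy representation with a unique invariant vector $\Omega$, and $T$ extends to a covariant field on the Einstein cylinder $\R\times S^3$ that commutes with itself at spacelike separation. A larger theory is included by passing to the sector generated by its stress tensor. We denote by $\calD$ the dense space obtained by applying to $\Omega$ the polynomials in the operators $T(k)$, where $k$ is a compactly supported complex test tensor on Minkowski space.

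The three-point function of $T$ is a linear combination
\begin{equation}\label{eq:TTT}
 \langle TTT\rangle=n_s\langle TTT\rangle_s+n_f\langle TTT\rangle_f+n_v\langle TTT\rangle_v
\end{equation}
of those of the free conformal scalar, Weyl and Maxwell fields, with real coefficients \cite{OP,Stanev}. If $n_s=n_f=0$, the ratio of the anomaly coefficients is $a/c=31/18$. This is the upper endpoint of the Hofman--Maldacena interval \cite{HM}, and it is expected to be attained only by free theories \cite{Zhiboedov}. The doubly smeared null energy is
\[
 \calN(F)=\int_{\R^2}F(u,v)\,T_{vv}(u,v,0)\,\der u\,\der v,\qquad F\in C_0^\infty(\R^2).
\]
The DSNEC asserts that $\calN(F)$ is bounded below when $F$ is the square of a real test function.

\begin{theorem}[Failure of the DSNEC]\label{thm:cft}
Consider a conformal field theory with $(n_s,n_f)\ne(0,0)$. For every nonzero $F\in C_0^\infty(\R^2)$ with $F\ge0$,
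\[
 \inf\{\langle\Psi,\calN(F)\Psi\rangle:\Psi\in\calD,\ \|\Psi\|=1\}=-\infty .
\]
The same holds for the average $\int f(t)T_{vv}\,\der t$ along the line $y=0$, $z=0$, for every nonzero $f\in C_0^\infty(\R)$ with $f\ge0$.
\end{theorem}

The theorem applies whenever $a/c\ne31/18$, and in particular to theories with $a=c$. The hypothesis cannot be dropped. For the Maxwell field $T_{vv}$ is a sum of Wick squares, and the argument of \cite[Section III]{FFK} gives a lower bound.

Now let $M$ be spin and let $D=\rmi\gamma^\mu\nabla_\mu-m$ be the Dirac operator with mass $m\in\R$. Solutions of $D\psi=0$ are identified with their data on a Cauchy surface $\Sigma$. They form a Hilbert space $\frh$ with inner product $(\varphi,\psi)=\int_\Sigma\langle\varphi,\gamma(n)\psi\rangle$, where $n$ is the future unit normal. For two solutions put
\begin{equation}\label{eq:T}
 T_{\mu\nu}[\varphi,\psi]=\frac\rmi2\bigl(\langle\varphi,\gamma_{(\mu}\nabla_{\nu)}\psi\rangle-\langle\nabla_{(\mu}\varphi,\gamma_{\nu)}\psi\rangle\bigr).
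\end{equation}
A state of the CAR algebra over $\frh$ has a one-particle density operator $0\le\varrho\le1$, and every such operator belongs to a quasifree state. The state is \emph{Hadamard} if the kernels of $\varrho$ and $1-\varrho$, extended to bisolutions, have only future-directed, respectively past-directed, covectors in their wavefront relations. Such states exist, and their densities differ by smooth kernels \cite{SV,IS}. The renormalised stress tensors of two Hadamard states differ by \eqref{eq:T} applied to this smooth kernel. In particular,
\begin{equation}\label{eq:diff}
 \varrho_\omega-\varrho_{\omega'}=\sum_j c_j\,\psi_j(\psi_j,\cdot)
 \quad\Longrightarrow\quad
 \langle T_{\mu\nu}\rangle_\omega-\langle T_{\mu\nu}\rangle_{\omega'}=\sum_jc_jT_{\mu\nu}[\psi_j,\psi_j].
\end{equation}

Let $\phi$ be a smooth real function near $p\in M$ whose gradient $\ell=\nabla\phi$ is null and future-directed. Its level sets are null hypersurfaces. One says that $\ell$ has \emph{shear} at $p$ if the map $e\mapsto\nabla_e\ell$ on $\ell^\perp/\R\ell$ is not a multiple of the identity there. This requires $d\ge4$, and is then the generic case.

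\begin{theorem}[Negative null energy on an open set]\label{thm:shear}
If $\ell$ has shear at $p$, there is an open neighbourhood $\calO$ of $p$ with the following property. For every mass $m$ and every $C>0$ there is a quasifree Hadamard state $\omega$ of the Dirac field such that
\[
 \langle T_{\mu\nu}(x)\rangle_\omega\,\ell^\mu\ell^\nu\le-C\qquad\text{for all }x\in\calO .
\]
\end{theorem}

Thus no average of the null energy over $\calO$, or over a subset of $\calO$, is bounded below. The effect is already present in flat space.

\begin{corollary}\label{cor:flat}
Consider the Dirac field of any mass on four-dimensional Minkowski space. For every bounded subset $Q$ of the hyperplane $y_1=0$ and every $C>0$ there is a Hadamard state with $\langle T_{vv}\rangle\le-C$ on $Q$.
\end{corollary}

In particular the DSNEC does not hold for free fermions, contrary to the claim in \cite{FG}.

For the positive results we assume that $\Sigma$ is compact. For $\rho\in\dotT\Sigma$ let $\gamma_\rho$ be the affinely parametrised null geodesic whose initial covector is the future-directed null lift of $\rho$. As in \cite{S26}, put
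\[
 L_\rho(h)=\frac12\int_{\gamma_\rho}h(\dot\gamma_\rho,\dot\gamma_\rho)\,\der r .
\]

\begin{theorem}[Energy inequalities for the Dirac field]\label{thm:qei}
Let $\Sigma$ be compact and let $h$ be a smooth real symmetric two-tensor of compact support.
\begin{enumerate}
\item[(i)] If $L_\rho(h)>0$ for every $\rho$, then $\langle\mathbf T(h)\rangle_\omega$ is bounded below on the set of all Hadamard states.
\item[(ii)] If $L_\rho(h)<0$ for some $\rho$, it is not.
\end{enumerate}
\end{theorem}

No pointwise sign condition is imposed on $h$ in (i). Theorem~\ref{thm:shear}, applied to $h=F\,\ell\otimes\ell$, shows that the hypothesis of (i) cannot be weakened to $L_\rho(h)\ge0$.

Finally, let $B$ be a ball around zero in a Euclidean space and let $(g_b)_{b\in B}$ be a smooth family of metrics with a common Cauchy temporal function $t$. We assume that the metrics agree outside a compact set lying strictly between two level sets $\Sigma=\Sigma_-$ and $\Sigma_+$. Let $V_b$ be the Dirac evolution from $\Sigma_-$ to $\Sigma_+$ and let $S_b=V_0^{-1}V_b$. The ray integrals for $g_b$ define covectors $L_{b,\rho}\in T_b^*B$ by $L_{b,\rho}(X)=L_\rho(\partial_Xg_b)$. The averaged null-positive cone of \cite{S26} and its polar are
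\[
 C_b=\{X:L_{b,\rho}(X)\ge0\text{ for all }\rho\},\qquad
 C_b^\circ=\{\zeta:\zeta(X)\le0\text{ for all }X\in C_b\}.
\]

\begin{assumption}\label{ass}
For every $b\in B$ there is $X\in T_bB$ such that $L_{b,\rho}(X)>0$ for all $\rho$.
\end{assumption}

Locally this can be arranged by adding one parameter \cite[Section 5]{S26}. We fix an orthogonal projection $P$ on $\frh$ that is the density of a Hadamard state, and work in its Fock representation with vacuum $\Omega_P$.

\begin{theorem}[Exact wavefront set on Fock space]\label{thm:wf}
Locally in $B$, the operators $S_b$ have unitary implementers $\mathbf S_b$ for which $b\mapsto\mathbf S_b\Omega_P$ is smooth. Under Assumption~\ref{ass}, the wavefront set in operator norm of any such family is
\[
 \WF(\mathbf S)=\{(b,\zeta):\zeta\in C_b^\circ,\ \zeta\ne0\}.
\]
\end{theorem}

An inclusion in the polar cone for matrix elements between finite-particle vectors was noted in \cite[Remark 4]{S26}. The estimate here is uniform in the particle number, and this depends on the exclusion principle.

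\begin{remark}
Theorem~\ref{thm:qei}(i) has no analogue for the minimally coupled massive scalar field. The ray integrals do not see a conformal variation $fg$, whereas the stress tensor of a classical solution is in general not traceless. Adding a suitable $fg$ to $h$ therefore makes $\mathbf T(h)$ unbounded below on coherent states. We also note that Theorem~\ref{thm:cft} does not cover averages over a spacetime volume. For interacting theories these remain open.
\end{remark}

Several ideas in the proofs have antecedents. States concentrated near a null direction were used in \cite{FewsterRoman}. The indefinite forms in Appendix~\ref{app} are related to quantum backflow \cite{EFV}, and the term responsible for Theorem~\ref{thm:shear} is a spin correction of the kind familiar from chiral kinetic theory \cite{CSS}. Lemma~\ref{lem:comm} is a smeared form of the additivity of twists at large spin \cite{FKPS,KZ}; for rigorous results on the latter by complex analysis see \cite{vR}. The microlocal splitting of Cauchy evolution and the ray covectors are those of \cite{S26}.

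Section~\ref{sec:cft} proves Theorem~\ref{thm:cft}, and Section~\ref{sec:shear} proves Theorem~\ref{thm:shear} and its corollary. In Section~\ref{sec:var} we compute the symbol of the one-particle stress tensor and prove Theorem~\ref{thm:qei}. Theorem~\ref{thm:wf} is proved in Section~\ref{sec:fock}. The computations with three-point functions are collected in Appendix~\ref{app}.

\subsection{Notations and Conventions}

The signature is $(+,-,\ldots,-)$, Hermitian forms are linear in their second argument, and $\dotT\Sigma=T^*\Sigma\setminus0$. Clifford multiplication satisfies $\gamma(X)^2=g(X,X)$ and is symmetric for the parallel indefinite form $\langle\cdot,\cdot\rangle$ on spinors. The form $\langle\cdot,\gamma(X)\cdot\rangle$ is positive definite for future-directed timelike $X$. The Fourier transform has kernel $e^{-\rmi b\cdot\zeta}$, so positive energy corresponds to past-directed covectors. For a bounded, strongly continuous operator family $\mathbf S$, a point $(b_0,\zeta_0)$ lies outside $\WF(\mathbf S)$ if $\|\widehat{\chi\mathbf S}(\zeta)\|$ decays rapidly in a conic neighbourhood of $\zeta_0$, for some cutoff $\chi$ equal to one near $b_0$.

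By Borchers' theorem \cite{Borchers}, Wightman fields need only be smeared in time. Their products, applied to $\Omega$, then depend smoothly on the spatial variables. This defines $\calN(F)$ and the products containing it, and shows that they are limits of products smeared also in $y$.

\section{Null energy in conformal field theories}\label{sec:cft}

For $s\in\R$ let $U_s$ implement the map $(u,v,y)\mapsto(e^su,v,e^{s/2}y)$, which is a dilation combined with a boost. In four dimensions
\begin{equation}\label{eq:scale}
 U_s\calN(F)U_{-s}=\calN(F_s),\qquad F_s(u,v)=F(e^{-s}u,v),
\end{equation}
with no additional factor. An excitation of the vacuum that is contracted by $U_{-s}$ therefore makes a contribution to $\calN(F)$ that has a finite limit as $s\to\infty$. We will find one for which this limit is negative, and show that it can be added to an arbitrary state. The first step uses only \eqref{eq:TTT}.

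\begin{proposition}\label{prop:one}
Let $k$ be a test tensor with compact support in $\{v<0\}$ and let $A=T(k)$. Then
\[
 o_A(v)=\int_\R\langle A\Omega,T_{vv}(u,v,0)A\Omega\rangle\,\der u
\]
converges absolutely and uniformly for $v$ near zero, and is continuous there. If $(n_s,n_f)\ne(0,0)$, one can choose $k$ such that $o_A(0)<0$.
\end{proposition}

The proof is in Appendix~\ref{app}. The second step involves correlation functions of arbitrary order, which are not known. We control them using locality on the Einstein cylinder.

\subsection{The symmetries of the plane}

The conformal Lie algebra contains two commuting copies of $\mathfrak{sl}_2(\R)$ that preserve the plane $y=0$. They act on it by M\"obius transformations of $u$ and of $v$, respectively, and $U_s$ is the dilation group of the first copy. Let $\sfH$ generate time translations of the cylinder, let $\mathsf M_1$ generate the rotation of $S^3$ along the great circle $y=0$, and let $\mathsf M_2$ generate rotations of $y$. For a suitable orientation, the rotation subgroups of the two copies are generated by
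\[
 \mathsf L=\tfrac12(\sfH+\mathsf M_1),\qquad\Lb=\tfrac12(\sfH-\mathsf M_1).
\]
By Mack's classification \cite{Mack}, the lowest weight $(\Delta,j_1,j_2)$ of a nontrivial irreducible unitary positive-energy representation satisfies $\Delta\ge j_1+j_2+1$. Passing to a descendant raises $\sfH$ by one and $|\mathsf M_1|$ by at most one. Hence $\mathsf L,\Lb\ge\frac12$ on $\Omega^\perp$.

\begin{lemma}\label{lem:mix}
Put $\|\Phi\|_1=\|(1+\sfH)^{1/2}\Phi\|$. Then
\[
 |\langle\Phi,U_s\Phi'\rangle-\langle\Phi,\Omega\rangle\langle\Omega,\Phi'\rangle|\le Ce^{-|s|/8}\|\Phi\|_1\|\Phi'\|_1 .
\]
In particular $U_s$ converges weakly to the projection onto $\C\Omega$ as $|s|\to\infty$.
\end{lemma}

\begin{proof}
We may assume $\Phi,\Phi'\perp\Omega$. Under the first copy, $\Omega^\perp$ is a direct integral of representations of lowest weight $\eta\ge\frac12$. Each is realised on the radial functions in $L^2(\R^2)$, with translation generator $\mathsf P$ and rotation generator $\mathsf L$ given by
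\[
 \mathsf P=\tfrac12|x|^2,\qquad4\mathsf L=-\Delta_x+(2\eta-1)^2|x|^{-2}+|x|^2 .
\]
Since $\mathsf L\le\sfH$, the embedding $H^1(\R^2)\subset L^4(\R^2)$ and H\"older's inequality give
\[
 \|1_{\{\mathsf P\le\epsilon\}}\Phi\|+\|1_{\{\mathsf P\ge1/\epsilon\}}\Phi\|\le C\epsilon^{1/4}\|\Phi\|_1,\qquad0<\epsilon\le1,
\]
with $C$ independent of $\eta$. For $\epsilon=e^{-|s|/2}$ the operator $U_s$ maps the spectral subspace $\{\epsilon<\mathsf P<1/\epsilon\}$ into its orthogonal complement. The estimate follows.
\end{proof}

The operators $\mathsf M_1,\mathsf M_2$ have integer spectrum, because the Hilbert space is generated by a tensor field. Put
\[
 R=e^{\rmi\pi\mathsf M_2},\qquad Z=e^{2\pi\rmi\Lb}R .
\]
The involution $R$ implements $y\mapsto-y$ and commutes with every $\calN(F)$. The operator $Z$ represents a central element of the conformal group. This element advances cylinder time by $\pi$ and acts as the antipodal map on $S^3$. The vectors $T(k)\Omega$ lie in the irreducible representation of lowest weight $(4,1,1)$, which contains a vector with $(\sfH,\mathsf M_1,\mathsf M_2)=(4,2,0)$. Thus
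\begin{equation}\label{eq:Z}
 Z\,T(k)\Omega=T(k)\Omega .
\end{equation}

Let $A,A'$ be operators of the form $T(k)$ and let $J,J'$ be of the form $\calN(F)$. Suppose every point of the supports of $J,J'$ is in the timelike future of every point of the supports of $A,A'$. We claim that
\begin{equation}\label{eq:shift}
 JA\Omega=ZAJ\Omega,\qquad
 \langle AJ\Omega,A'J'\Omega\rangle=\langle A'^*A\Omega,Z^{-1}J^*J'\Omega\rangle .
\end{equation}
Indeed, consider two timelike related points of Minkowski space, with time difference $\tau>0$ on the cylinder and distance $\delta$ on $S^3$. Then $\delta<\tau<2\pi-\delta$, that is, $|\tau-\pi|<\pi-\delta$. It follows that $\tilde J=Z^{-1}JZ$ and $\tilde J'=Z^{-1}J'Z$ are spacelike to $A$ and $A'$. By \eqref{eq:Z} we have $\tilde J\Omega=J\Omega$. Hence
\[
 JA\Omega=Z\tilde JA\Omega=ZAJ\Omega,\qquad
 \langle A\tilde J\Omega,A'\tilde J'\Omega\rangle=\langle\Omega,A^*A'\tilde J^*\tilde J'\Omega\rangle,
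\]
which is \eqref{eq:shift}. This argument is first applied with $J,J'$ smeared also in $y$. Both sides of each identity in \eqref{eq:shift} converge when this smearing is removed.

\subsection{Decay of commutators}

\begin{lemma}\label{lem:comm}
Let $A=T(k)$, where $k$ has compact support in $\{v<v_0\}$, and suppose $RAR=\sigma A$ with $\sigma=\pm1$. Let $\mathcal G$ be a bounded subset of $C_0^\infty(\{u>0,\ v>v_0\})$. Then, for every $N$ and all sufficiently large $j$,
\[
 \|[\calN(G_j),A]\Omega\|\le C_Nj^{-N},\qquad G\in\mathcal G .
\]
\end{lemma}

\begin{proof}
All constants below are uniform in $j$ and $G$. Put $J=\calN(G_j)$ and $\Phi=AJ\Omega$. For $\Im z\ge0$ define
\[
 q(z)=\langle\Phi,e^{\rmi z\Lb}\Phi\rangle-\langle A\Omega,e^{\rmi z\Lb}A\Omega\rangle\langle J\Omega,e^{\rmi z\Lb}J\Omega\rangle .
\]
This is holomorphic for $\Im z>0$, since $\Lb\ge0$. For large $j$ the support of $J$ is in the timelike future of that of $A$, so \eqref{eq:shift} gives $[J,A]\Omega=(Z-1)\Phi$. We also have $R\Phi=\sigma\Phi$, $e^{2\pi\rmi\Lb}A\Omega=\sigma A\Omega$ and $e^{2\pi\rmi\Lb}J\Omega=J\Omega$. Therefore
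\begin{equation}\label{eq:q}
 \|[J,A]\Omega\|^2=2q(0)-2\sigma\Re q(2\pi).
\end{equation}

We first bound the derivatives of $q$. The operator $\Lb$ commutes with $U_j$, and acts on $k$ and $G$ as a differential operator. Thus $\Lb^n\Phi$ is a finite sum of vectors $A'\calN(G'_j)\Omega$ with no larger supports, where $G'$ ranges over a bounded set. By \eqref{eq:scale} and \eqref{eq:shift}, the squared norm of such a vector is at most
\[
 \|A'^*A'\Omega\|\,\|\calN(G')^*\calN(G')\Omega\| .
\]
Hence $q$ and each of its derivatives are uniformly bounded on the closed upper half-plane.

For real $z$ let $A(z)$ and $\calN(G(z))$ be the conjugates of $A$ and $\calN(G)$ by $e^{\rmi z\Lb}$. There is $z_0>0$ such that, for $|z|\le z_0$, their test functions range over bounded sets with supports in fixed compact subsets of $\{v<v_0\}$ and of $\{u>0,\ v>v_0\}$. For these $z$ and large $j$, \eqref{eq:shift} gives
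\[
 \langle\Phi,e^{\rmi z\Lb}\Phi\rangle=\langle A(z)^*A\Omega,\,U_jZ^{-1}\calN(G)^*\calN(G(z))\Omega\rangle .
\]
The vacuum contribution to the right-hand side is the term subtracted in $q$. Lemma~\ref{lem:mix} therefore shows that $|q(z)|\le Ce^{-j/8}$ on $[-z_0,z_0]$.

The harmonic measure of this interval, seen from $2\pi+\rmi\delta$, is at least a constant times $\delta$ for $0<\delta\le1$. By the two-constants theorem, $|q(2\pi+\rmi\delta)|\le Ce^{-cj\delta}$. The bound on the $n$th derivative of $q$ gives
\[
 q(2\pi)=\sum_{l=1}^n(-1)^{l+1}\binom nl q(2\pi+\rmi l\delta)+O(\delta^n).
\]
With $\delta=j^{-1/2}$ we obtain $q(2\pi)=O(j^{-n/2})$ for every $n$. The lemma follows from \eqref{eq:q}.
\end{proof}

\subsection{Adding an excitation}

\begin{proof}[Proof of Theorem~\ref{thm:cft}]
After a translation we may assume $F(0,0)>0$. Choose $A$ with $o_A(0)<0$ by Proposition~\ref{prop:one}. The parts of $A$ that are even and odd under $R$ contribute separately to $o_A(0)$, so we may assume $RAR=\pm A$. Transforming $A$ by $(u,v,y)\mapsto(u,\lambda v,\lambda^{1/2}y)$ replaces $o_A(v)$ by a positive multiple of $o_A(v/\lambda)$. Taking $\lambda$ large and normalising, we arrange that $\|A\Omega\|=1$, that $A$ is supported in $\{v<v_0\}$ and $F$ in $\{v>v_0\}$ for some $v_0$, and that
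\begin{equation}\label{eq:gain}
 \lim_{s\to\infty}\langle A\Omega,\calN(F_s)A\Omega\rangle=\int F(0,v)\,o_A(v)\,\der v=:-\kappa<0 .
\end{equation}

We claim that the limit
\begin{equation}\label{eq:Xi}
 \Xi=\lim_{s\to\infty}[\calN(F_s),A]\Omega
\end{equation}
exists in norm. There is $u_0$ such that the part of $\supp F_s$ in $\{u<u_0\}$ is spacelike to the support of $A$, and this part does not contribute. On a neighbourhood of $[u_0,\infty)$ take a partition of unity
\[
 1=\chi_0(u)+\sum_{j\ge j_0}\chi(e^{-j}u),\qquad\chi_0\in C_0^\infty(\R),\quad\chi\in C_0^\infty((0,\infty)),
\]
with $j_0$ large. The $j$th piece of $F_s$ is $G_j$, where $G(u,v)=\chi(u)F(e^{j-s}u,v)$. These functions $G$ vanish when $j-s$ is large, so they form a bounded set. Each piece converges in $C_0^\infty$ as $s\to\infty$, and Lemma~\ref{lem:comm} provides a summable majorant. This proves the claim. By Lemma~\ref{lem:mix}, the vector $\calN(F_s)\Omega=U_s\calN(F)\Omega$ tends weakly to zero. Hence \eqref{eq:gain} gives
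\[
 \langle A\Omega,\Xi\rangle=-\kappa .
\]

Put $Y_s=U_{-s}AU_s$. For $s\ge0$ these operators are supported in a fixed bounded set. Choose a bounded open set $\calO'$ that is spacelike to this set and to the support of $\calN(F)$. Let $X$ be a polynomial in $T$ supported in $\calO'$, with $\|X\Omega\|=1$. Then $X$ and $W=X^*X$ commute with $Y_s$, $Y_s^*$ and $\calN(F)$. For $\Psi_s=XY_s\Omega\in\calD$ we obtain
\begin{align*}
 \|\Psi_s\|^2&=\langle U_{-s}A^*A\Omega,W\Omega\rangle,\\
 \langle\Psi_s,\calN(F)\Psi_s\rangle
 &=\langle U_{-s}A^*A\Omega,W\calN(F)\Omega\rangle+\langle AU_sW\Omega,[\calN(F_s),A]\Omega\rangle .
\end{align*}
The vectors $AU_sW\Omega$ are bounded, since their squared norms equal $\langle W^2\Omega,U_{-s}A^*A\Omega\rangle$. They converge weakly to $A\Omega$, since $\langle U_sW\Omega,A^*\Phi\rangle\to\langle A\Omega,\Phi\rangle$ for every $\Phi\in\calD$. Lemma~\ref{lem:mix} and \eqref{eq:Xi} now give
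\begin{equation}\label{eq:add}
 \|\Psi_s\|\to1,\qquad
 \langle\Psi_s,\calN(F)\Psi_s\rangle\to\langle X\Omega,\calN(F)X\Omega\rangle-\kappa .
\end{equation}

The vectors $X\Omega$, with $X$ supported in $\calO'$, are dense in $\calD$ for the graph norm of $\calN(F)$. This is the Reeh--Schlieder argument \cite[Theorem 4-2]{SW}. If $(\Phi_1,\Phi_2)$ is orthogonal to all pairs $(X\Omega,\calN(F)X\Omega)$, then the tempered distribution
\[
 \langle\Phi_1,T(x_1)\cdots T(x_n)\Omega\rangle+\langle\Phi_2,\calN(F)T(x_1)\cdots T(x_n)\Omega\rangle
\]
vanishes on $(\calO')^n$. By the spectrum condition it is the boundary value of a function holomorphic in a tube, so it vanishes identically.

Let $E$ be the infimum in the theorem. By this density and \eqref{eq:add}, we have $E\le E-\kappa$. Hence $E=-\infty$.

If the worldline average with weight $f$ were bounded below, all its translates in $z$ would have the same bound. Integration would bound $\calN(F)$ from below for $F=f(t)f(z)$, which is impossible.
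\end{proof}

\section{Shear and the null energy of the Dirac field}\label{sec:shear}

We consider waves of frequency $\lambda$ travelling at a small angle $\theta$ to $\ell$. Geometric optics assigns to them a null energy of order $\lambda|\theta|^4$. The spin couples to the shear and adds a term of order $|\theta|^2$, which can be negative. It dominates for $|\theta|\ll\lambda^{-1/2}$, and this range contains enough modes for the sum to diverge.

\subsection{Nearly collinear waves}

Choose a Cauchy temporal function $t$ with $p\in\Sigma=\{t=0\}$. Choose coordinates $(x^1,x')\in\R\times\R^{d-2}$ on a small cube in $\Sigma$ around $p$, with $x^1=\phi|_\Sigma$. For small $\theta\in\R^{d-2}$ let $\phi_\theta$ solve the eikonal equation with
\[
 \phi_\theta|_\Sigma=x^1+\theta\cdot x',\qquad\phi_0=\phi .
\]
These functions are defined on a fixed neighbourhood of $p$ and depend smoothly on $\theta$. Write
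\[
 k=\nabla\phi_\theta=\ell+e+O(|\theta|^2),
\]
where the gradient field $e=e(\theta)$ is linear in $\theta$. Both $k$ and $\ell$ are null, so
\begin{equation}\label{eq:e}
 g(\ell,k)=O(|\theta|^2),\qquad g(\ell,e)=0,\qquad\nabla_\ell e=-\nabla_e\ell .
\end{equation}
The last identity is the gradient of the second. At $p$ the map $\theta\mapsto e(\theta)$ induces an isomorphism onto $\ell^\perp/\R\ell$.

We seek solutions $e^{-\rmi\lambda\phi_\theta}a$ with $a\sim\sum_{j\ge0}\lambda^{-j}a_j$. The Dirac equation becomes
\[
 \gamma(k)a_0=0,\qquad\gamma(k)a_{j+1}=-Da_j .
\]
Since $\ran\gamma(k)=\ker\gamma(k)$, the second equation is solvable exactly when $\gamma(k)Da_j=0$. On sections of $\ker\gamma(k)$ one has $\gamma(k)D=\rmi(2\nabla_k+\dv k)$. The solvability conditions are therefore transport equations along the rays, and the first is
\begin{equation}\label{eq:transport}
 2\nabla_ka_0+(\dv k)a_0=0 .
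\end{equation}
We solve them with initial values that are smooth in $\theta$ and supported in a fixed compact subset of the cube. The value of $a_0$ at $p$ for $\theta=0$ can be any element of $\ker\gamma(\ell)$, and $a_0$ does not depend on $m$. Asymptotic summation gives a solution modulo $O(\lambda^{-\infty})$ on a fixed slab $|t|<t_0$. Let $\psi_{\lambda,\theta}$ be the exact solution with the same data on $\Sigma$. By the energy estimates,
\begin{equation}\label{eq:wkb}
 \psi_{\lambda,\theta}=e^{-\rmi\lambda\phi_\theta}a+O(\lambda^{-\infty})
\end{equation}
on the slab, with all derivatives and uniformly in $\theta$.

\begin{lemma}\label{lem:wave}
One can choose $a_0$, a relatively compact neighbourhood $\calO$ of $p$ and a nonempty open cone $\mathcal V\subset\R^{d-2}$, all independent of $m$, such that the following holds. There are $c,\epsilon>0$ with
\[
 T_{\mu\nu}[\psi_{\lambda,\theta},\psi_{\lambda,\theta}]\,\ell^\mu\ell^\nu\le-c\lambda^{-1}\quad\text{on }\calO
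\]
for all large $\lambda$ and all $\theta\in\mathcal V$ with $\epsilon/2\le\lambda^{1/2}|\theta|\le\epsilon$.
\end{lemma}

\begin{proof}
Put $\beta(a,a')=\langle a,\gamma(\ell)a'\rangle$. By \eqref{eq:T} and \eqref{eq:wkb}, the null energy is
\[
 \lambda\,g(\ell,k)\,\beta(a,a)+\Re\rmi\beta(a,\nabla_\ell a)+O(\lambda^{-\infty}).
\]
Expand $a=a^0+a^1+O(|\theta|^2+\lambda^{-1})$ in $C^1$, where $a^0+a^1$ is the first-order Taylor polynomial of $a_0$ in $\theta$. Both $a^0$ and $\nabla_\ell a^0$ lie in $\ker\gamma(\ell)$, which is the null space of $\beta$. They therefore drop out, and the null energy equals
\begin{equation}\label{eq:expansion}
 \mathcal Q(x,\theta)+O\bigl(\lambda|\theta|^4+|\theta|^3+|\theta|\lambda^{-1}+\lambda^{-2}\bigr),\qquad
 \mathcal Q=\Re\rmi\beta(a^1,\nabla_\ell a^1).
\end{equation}
The function $\mathcal Q$ is a quadratic form in $\theta$.

The first-order part of $\gamma(k)a_0=0$ is $\gamma(\ell)a^1=-\gamma(e)a^0$. We differentiate this along $\ell$ and use $\nabla_\ell\ell=0$, \eqref{eq:e} and \eqref{eq:transport}. This gives
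\[
 \gamma(\ell)\nabla_\ell a^1=\gamma(\nabla_e\ell)a^0+\tfrac12(\dv\ell)\,\gamma(e)a^0 .
\]
At $p$ choose a future-directed timelike vector $n$ with $g(n,\ell)=\frac12$, and put $(a,a')_n=\langle a,\gamma(n)a'\rangle$. Since $\gamma(\ell)\gamma(n)\gamma(\ell)=\gamma(\ell)$, we have $\beta(a,a')=(\gamma(\ell)a,\gamma(\ell)a')_n$. Vectors in $\ell^\perp$ act on $\ker\gamma(\ell)$ through their classes modulo $\ell$. Taking representatives orthogonal to $n$ shows that they act by skew-adjoint operators for $(\cdot,\cdot)_n$. Let $e'$ be the component of $\nabla_e\ell$ orthogonal to $e$ in $\ell^\perp/\R\ell$. The multiples of $\gamma(e)a^0$ in the last display give real contributions to $\beta(a^1,\nabla_\ell a^1)$. Hence
\[
 \mathcal Q(p,\theta)=(a^0,\rmi\gamma(e)\gamma(e')a^0)_n .
\]

Since $\ell$ has shear, there is $\theta$ for which $e'\ne0$. The operator $\rmi\gamma(e)\gamma(e')$ on $\ker\gamma(\ell)$ is then self-adjoint and invertible. It anticommutes with the invertible operator $\gamma(e)$, so it has a negative eigenvalue. Let $a^0(p)$ be a corresponding eigenvector. By continuity, $\mathcal Q(x,\theta)\le-3c_1|\theta|^2$ for some $c_1>0$, for all $x$ in a neighbourhood $\calO$ of $p$ and all $\theta$ in an open cone $\mathcal V$.

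In the stated range the first error term in \eqref{eq:expansion} is $O(\epsilon^2|\theta|^2)$, and we fix $\epsilon$ so that it is at most $c_1|\theta|^2$. The other error terms are then $O(\lambda^{-1/2}|\theta|^2)$. For large $\lambda$ the null energy is at most $-c_1|\theta|^2\le-c_1\epsilon^2/(4\lambda)$.
\end{proof}

\subsection{Filling the modes}

\begin{proof}[Proof of Theorem~\ref{thm:shear}]
For large $\Lambda$ let $I_\Lambda$ be the set of $\nu=(\lambda,\mu)\in\mathbb Z\times\mathbb Z^{d-2}$ with
\[
 \Lambda\le\lambda\le2\Lambda,\qquad\mu\in\mathcal V,\qquad\tfrac12\epsilon\lambda^{1/2}\le|\mu|\le\epsilon\lambda^{1/2}.
\]
Its cardinality is comparable to $\Lambda^{d/2}$. Put $\psi_\nu=\psi_{\lambda,\mu/\lambda}$. The data of $\psi_\nu$ are $e^{-\rmi\nu\cdot x}$ times an amplitude that ranges over a bounded subset of $C_0^\infty$. We may assume that the cube has side length less than one. Integration by parts gives $|(\psi_\nu,\psi_{\nu'})|\le C(1+|\nu-\nu'|)^{-d}$. By Schur's test there is $C_0$, independent of $\Lambda$, such that
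\[
 0\le\varrho'=C_0^{-1}\sum_{\nu\in I_\Lambda}\psi_\nu(\psi_\nu,\cdot)\le1 .
\]

Fix a Hadamard state $\omega_0$ with density $\varrho_0$ and set
\[
 \varrho=\varrho_0+(1-\varrho_0)\varrho'(1-\varrho_0).
\]
Then $0\le\varrho\le\varrho_0+(1-\varrho_0)^2\le1$, and $\varrho-\varrho_0$ has a smooth kernel of finite rank. Thus $\varrho$ defines a quasifree Hadamard state $\omega$.

Let $\chi(t)$ increase from zero to one inside the slab. By current conservation, the solution $\varrho_0\psi_\nu$ is obtained by integrating the kernel of $\varrho_0$ against $\gamma(\nabla\chi)\psi_\nu$ over spacetime. By \eqref{eq:wkb}, this test spinor oscillates with the past-directed covector $-\lambda\,\der\phi_\theta$. The Hadamard condition therefore gives $\varrho_0\psi_\nu=O(\Lambda^{-\infty})$ with all derivatives on compact sets, uniformly in $\nu$. Now \eqref{eq:diff} and Lemma~\ref{lem:wave} show that, on $\calO$,
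\[
 \langle T(\ell,\ell)\rangle_\omega\le\sup_{\calO}\langle T(\ell,\ell)\rangle_{\omega_0}-c'\Lambda^{(d-2)/2}+O(\Lambda^{-\infty}),
\]
with $c'>0$. The right-hand side tends to $-\infty$ as $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Take $p=0$ and $\phi=t-\sqrt{(z+1)^2+y_1^2}$. The wave fronts are cylinders, so $\ell$ has shear. Near the origin, $\ell=2\partial_v$ on the hyperplane $y_1=0$. Let $\calO$ be as in Theorem~\ref{thm:shear} and choose $r$ with $Q\subset r\calO$. Apply the theorem with mass $rm$, and dilate the state by the factor $r$.
\end{proof}

\section{Metric variations and the one-particle stress tensor}\label{sec:var}

From now on $\Sigma$ is compact and $g_b$ is a family as in Section~\ref{sec:intro}. The sign $\equiv$ denotes equality modulo operators whose kernels are smooth in all variables, including $b$ and $t$. For $X\in T_bB$ put $h=\partial_Xg_b$. Define an operator $\Theta_b(X)$ on smooth data by
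\[
 (\varphi,\Theta_b(X)\psi)=\frac12\int_Mh^{\mu\nu}T_{\mu\nu}[\varphi,\psi]\,\der\mathrm{Vol}_{g_b},
\]
where the solutions and the stress tensor refer to $g_b$.

\begin{lemma}\label{lem:egorov}
We have $S_bPS_b^*\equiv P$ and $\partial_XS_b=-\rmi S_b\Theta_b(X)$. The $\Theta_b(X)$ form a smooth family of symmetric classical pseudodifferential operators of order one, and $[\Theta_b(X),P]\equiv0$. The principal symbol of $(1-2P)\Theta_b(X)$ at $\rho$ is the scalar $L_{b,-\rho}(X)$ on the positive-energy subspace, and the scalar $L_{b,\rho}(X)$ on the negative-energy subspace.
\end{lemma}

\begin{proof}
Along a curve of metrics we identify the spinor bundles as in \cite[Section 5]{BGM}. The identification is the identity near $\Sigma_\pm$, and the variation of the Dirac operator is
\[
 \dot D=-\tfrac\rmi2h^{\mu\nu}\gamma_\mu\nabla_\nu+\tfrac\rmi4(\nabla^\mu\operatorname{tr}h-\nabla_\nu h^{\mu\nu})\gamma_\mu .
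\]
For a solution $\psi$ with fixed initial data we have $D\dot\psi=-\dot D\psi$. If $\varphi$ is another solution, the divergence theorem gives $(\varphi,\dot\psi)_{\Sigma_+}=\rmi\int\langle\varphi,\dot D\psi\rangle$. The term containing $\operatorname{tr}h$ drops out by current conservation. After an integration by parts the other two terms give $-\rmi(\varphi,\Theta_b(X)\psi)$. This is the formula for $\partial_XS_b$.

Identify the $L^2$ spaces on the level sets of $t$ unitarily with $\frh$ by bundle maps that are smooth in $(b,t)$, and independent of $b$ near $\Sigma_\pm$. The Dirac equation becomes $\rmi\partial_t\psi=H(t)\psi$, with unitary evolution $V(t)$. The principal symbol of $H$ at $\eta\ne0$ has two distinct eigenvalues $E^\pm$, the numbers $E$ for which $\xi=-E\,\der t+\eta$ is null. The eigenspaces are $\ker\gamma(\xi^\sharp)$. The standard decoupling of such a system \cite[Chapter IX]{Taylor} gives pseudodifferential operators $\Pi^\pm(t)$ of order zero. They are complementary orthogonal projections modulo smoothing operators, and
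\[
 \partial_t\Pi^\pm+\rmi[H,\Pi^\pm]\equiv0 .
\]
Their symbols are determined locally by the coefficients, so they can be taken independent of $b$ at $\Sigma_\pm$. The Hadamard condition says that $P\equiv\Pi^-$ at $\Sigma_-$. Hence $V_bPV_b^*\equiv V_0PV_0^*$, which is the first assertion.

Eliminating time derivatives by means of the equation, we can write
\[
 \Theta_b(X)=\int V(t)^*Q(t)V(t)\,\der t,
\]
where $Q(t)$ is a first-order differential operator that vanishes near $\Sigma_\pm$. Since $E^+\ne E^-$, the equation
\[
 \Pi^+Q\Pi^-\equiv\partial_tQ'+\rmi[H,Q'],\qquad Q'\equiv\Pi^+Q'\Pi^-,
\]
can be solved order by order, by division by $E^+-E^-$. The solution $Q'$ vanishes near $\Sigma_\pm$. This block thus contributes $\int\partial_t(V^*Q'V)\,\der t=0$, modulo a smoothing operator, and the same holds for $\Pi^-Q\Pi^+$.

It remains to consider the diagonal blocks. If $k$ is null and future-directed, and $a,a'\in\ker\gamma(k)$, the Clifford relations give
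\[
 \langle a,\gamma(Y)a'\rangle=\frac{g(k,Y)}{g(k,n)}\langle a,\gamma(n)a'\rangle
\]
for every vector $Y$. The principal symbol of $\Pi^\pm Q\Pi^\pm$ on its eigenspace is therefore the scalar $\pm h(k,k)/(2\,\der t(k))$, where $k=\mp\xi^\sharp$. By Egorov's theorem for systems \cite{Cordes}, conjugation with $V(t)$ gives a pseudodifferential operator that is diagonal modulo smoothing operators. Its principal symbol is this scalar, evaluated along the bicharacteristic. Since $\der t/\der t(k)=\der r$, integration in $t$ gives the ray integrals. All steps are smooth in $b$.
\end{proof}

We will use the following wave packets. Let $\rho=(x_0,\eta)$, and let $a$ be a nonzero positive-energy spinor at $-\rho$. Apply $1-P$ to $\chi(\lambda^{1/2}(x-x_0))e^{-\rmi\lambda\eta\cdot x}a$, where $\chi$ is a bump function, and normalise. We obtain smooth unit vectors $f_{\rho,\lambda}\in\ran(1-P)$ with $H^1$ norm $O(\lambda)$. For distinct $\rho$ they are asymptotically orthogonal, and Lemma~\ref{lem:egorov} gives
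\begin{equation}\label{eq:packet}
 \|\lambda^{-1}\Theta_b(X)f_{\rho,\lambda}-L_{b,\rho}(X)f_{\rho,\lambda}\|\to0,\qquad\lambda\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:qei}]
The signs of the ray integrals do not depend on the choice of $\Sigma$, so we place it in the past of $\supp h$. Let $\Theta$ be the operator of Lemma~\ref{lem:egorov} for the family $g+bh$ at $b=0$. By \eqref{eq:diff}, the expectation value $\langle\mathbf T(h)\rangle_\omega$ equals $\Tr((\varrho-P)\Theta)$ up to a constant independent of $\omega$. Put $P'=1-P$ and
\[
 \Theta_{\mathrm d}=P'\Theta P'-P\Theta P,\qquad
 \Theta_{\mathrm o}=P\Theta P'+P'\Theta P,\qquad
 \varrho_{\mathrm d}=P'\varrho P'+P(1-\varrho)P .
\]
Then $\Theta_{\mathrm o}$ and $\varrho_{\mathrm d}$ are smoothing, $0\le\varrho_{\mathrm d}\le1$, and
\[
 \Tr((\varrho-P)\Theta)=\Tr(\varrho_{\mathrm d}\Theta_{\mathrm d})+\Tr((\varrho-P)\Theta_{\mathrm o}).
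\]
In case (i) the operator $\Theta_{\mathrm d}$ is elliptic with positive principal symbol, so it has only finitely many negative eigenvalues. The first trace is at least their sum. The modulus of the second is at most the trace norm of $\Theta_{\mathrm o}$.

In case (ii) take $\varrho=P+f_{\rho,\lambda}(f_{\rho,\lambda},\cdot)$ and use \eqref{eq:packet}.
\end{proof}

\section{The wavefront set on Fock space}\label{sec:fock}

The Fock space of $P$ is the exterior Fock space over $\frh$, with the complex structure reversed on $\ran P$. For operators commuting with $P$ we denote second quantisation by $\Gamma$ and $\der\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:wf}]
We first separate off pair creation. Fix $b_0$ and put $P_b=S_bPS_b^*$. Since $P_b\equiv P$, the Shale--Stinespring criterion provides an implementer $\mathbf S_{b_0}$. For $b$ near $b_0$ let
\[
 K_b=\tfrac12\log\bigl((2P_b-1)(2P_{b_0}-1)\bigr).
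\]
This is a smooth family of skew-adjoint smoothing operators. They anticommute with $2P_{b_0}-1$, so $e^{K_b}P_{b_0}e^{-K_b}=P_b$. Hence
\[
 S_b=e^{K_b}S_{b_0}W_b,\qquad[W_b,P]=0,\qquad W_{b_0}=1 .
\]
A trace-class operator $K$ defines a quadratic element $\mathbf K$ of the CAR algebra, whose norm is at most the trace norm of $K$, and $e^{\mathbf K}$ implements $e^K$. Thus
\[
 \mathbf S_b=e^{\mathbf K_b}\,\mathbf S_{b_0}\,\Gamma(W_b)
\]
implements $S_b$, and its first factor is smooth in operator norm. In particular $\mathbf S_b\Omega_P$ is smooth. Any other family with this property differs by a smooth phase. It therefore suffices to determine the wavefront set of $\Gamma(W_b)$ over $b_0$.

For a constant vector field $X$ on $B$, the generator of $W_b$ in the new complex structure is
\[
 a_b(X)=(1-2P)\,\rmi W_b^*\partial_XW_b\equiv(1-2P)\Theta_b(X).
\]

Suppose $\zeta_0\notin C_{b_0}^\circ$. There is $X\in C_{b_0}$ with $\zeta_0(X)>0$. By Assumption~\ref{ass} we may perturb $X$ so that $L_{b,\rho}(X)>0$ for all $\rho$ and all $b$ near $b_0$. Write $a_b=a_b(X)$, and fix an elliptic operator $E\ge1$ of order one that commutes with $P$. By Lemma~\ref{lem:egorov} and G\aa rding's inequality, for $b$ near $b_0$,
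\[
 a_b\ge2cE-C,\qquad\pm\partial_b^\alpha a_b\le C_\alpha E,
\]
with $c>0$. The operator $cE-C$ has finitely many negative eigenvalues. By the exclusion principle, $\der\Gamma(cE-C)$ is bounded below by their sum. For large $\tau$ it follows that
\[
 G_b:=\der\Gamma(a_b)+\tau\ge c\,\der\Gamma(E)+\tau/2,\qquad\pm\partial_b^\alpha G_b\le C'_\alpha G_b .
\]
On each $n$-particle subspace, $G_b$ is a smooth family of isomorphisms from the domain of $\der\Gamma(E)$ onto that subspace. Differentiating the inverse and inserting factors $G_b^{\pm1/2}$ gives
\begin{equation}\label{eq:res}
 \|\partial_b^\alpha G_b^{-1}\|\le C''_\alpha\tau^{-1},
\end{equation}
with constants independent of $n$.

Take $\tau=\zeta(X)$ and put $\mathcal E_b=e^{-\rmi b\cdot\zeta}\Gamma(W_b)$. On the domain just described, $\partial_X\mathcal E_b=-\rmi\mathcal E_bG_b$. For every compactly supported norm-smooth family $Y_b$ on the $n$-particle subspace we obtain
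\[
 \int\mathcal E_bY_b\,\der b=-\rmi\int\mathcal E_b\,\partial_X(G_b^{-1}Y_b)\,\der b .
\]
We start with a scalar cutoff $Y_b=\chi(b)$ and iterate. By \eqref{eq:res} the Fourier transform of $\chi\Gamma(W)$ has norm $O(\tau^{-N})$ for every $N$, uniformly in $n$. In a conic neighbourhood of $\zeta_0$ the number $\tau$ is comparable to $|\zeta|$. Hence $(b_0,\zeta_0)\notin\WF(\mathbf S)$.

For the converse, note that the covectors $-L_{b_0,\rho}$ with $|\rho|=1$ form a compact subset of an open half-space. The convex cone they generate is therefore closed, and it equals $C_{b_0}^\circ$ by the bipolar theorem. Every nonzero $\zeta\in C_{b_0}^\circ$ is thus of the form $-\sum_{j=1}^nL_{b_0,\rho_j}$, with distinct $\rho_j$. For $X\in T_{b_0}B$ and $f=f_{\rho_j,\lambda}$, the derivative of
\[
 [0,1]\ni s\longmapsto e^{\rmi sL_{b_0,\rho_j}(X)}W_{b_0+sX/\lambda}f
\]
has norm $\|(\lambda^{-1}a_{b_0+sX/\lambda}(X)-L_{b_0,\rho_j}(X))f\|$. By \eqref{eq:packet} and the $H^1$ bound, this tends to zero uniformly in $s$. The vectors $\Phi_\lambda=f_{\rho_1,\lambda}\wedge\dots\wedge f_{\rho_n,\lambda}$ consequently satisfy
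\begin{equation}\label{eq:slater}
 \|\Phi_\lambda\|\to1,\qquad\|\Gamma(W_{b_0+X/\lambda})\Phi_\lambda-e^{\rmi\zeta(X)}\Phi_\lambda\|\to0 .
\end{equation}

Suppose $(b_0,\zeta)$ were not in the wavefront set, and let $\chi$ be a corresponding cutoff. Choose a Schwartz function $\vartheta$ such that $\xi\mapsto\int\vartheta(X)e^{\rmi\xi(X)}\der X$ equals one at $\zeta$ and has compact support in the cone of rapid decay, away from zero. By Fourier inversion,
\[
 \int\vartheta(X)\,(\chi\Gamma(W))(b_0+X/\lambda)\,\der X\to0
\]
in operator norm. By \eqref{eq:slater} and dominated convergence, this operator maps $\Phi_\lambda$ to $\Phi_\lambda+o(1)$. This is a contradiction.
\end{proof}

\appendix

\section{The three-point functions}\label{app}

Here we prove Proposition~\ref{prop:one}. Write $w=y_1+\rmi y_2$, so that $x^2=uv-w\bar w$, and put $x_{ij}=x_i-x_j$. Wightman functions are boundary values with $t_{ij}$ replaced by $t_{ij}-\rmi0$ for $i<j$. We use the notation $a\lr b=a\,\partial b-(\partial a)b$, and $\propto$ denotes equality up to a nonzero constant.

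Let $A,A'$ be linear in $T$, with compact supports in $\{v<0\}$. We allow smearing over spacetime, or over finitely many planes $y=\mathrm{const}$. Put
\[
 o(A,A')=\int_\R\langle A\Omega,T_{vv}(u,0,0)A'\Omega\rangle\,\der u .
\]
By translation invariance and Borchers' theorem, $\langle A\Omega,T_{vv}(x)A'\Omega\rangle$ is smooth in $x$. It converges locally uniformly when plane smearings are approximated by spacetime smearings. Each term of \eqref{eq:TTT} is a sum of products of derivatives of $1/x_{12}^2$, $1/x_{23}^2$ and $1/x_{13}^2$. If $v_{12}$ and $v_{23}$ stay away from zero, all derivatives of the first two factors are $O(|u_2|^{-1})$ as $|u_2|\to\infty$, locally uniformly in the other variables. The integrand is therefore $O(u^{-2})$, uniformly for $v$ near zero and under the approximation.

This proves the first assertion of the proposition. For the second it suffices to find $A$, smeared over planes, with $o(A,A)<0$. The point $x_2$ will always lie on the plane $y=0$.

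\subsection{Vanishing contractions}

The Weyl field has two components $\chi,\eta$, which satisfy $\partial_u\chi=\partial_w\eta$ and $\partial_v\eta=\partial_{\bar w}\chi$. Up to a common constant, the two-point functions are
\[
 \langle\chi\bar\chi\rangle=\partial_v\frac1{x^2},\quad
 \langle\eta\bar\eta\rangle=\partial_u\frac1{x^2},\quad
 \langle\eta\bar\chi\rangle=\partial_{\bar w}\frac1{x^2},\quad
 \langle\chi\bar\eta\rangle=\partial_w\frac1{x^2} .
\]
The last two vanish on $w=0$. The relevant components of the stress tensor are
\begin{gather}
 T_{vv}\propto\bar\chi\lr_v\chi,\qquad T_{uu}\propto\bar\eta\lr_u\eta,\notag\\
 T_{u\bar w}\propto\bar\chi\lr_u\eta+\bar\eta\lr_{\bar w}\eta
 =\bar\chi\,\partial_u\eta-2(\partial_u\bar\chi)\eta+\bar\eta\,\partial_{\bar w}\eta .\label{eq:Tuw}
\end{gather}

For the Maxwell field let $\varphi_0,\varphi_1,\varphi_2$ be the components of the self-dual field strength. They transform under rotations of $y$ like $\chi\chi$, $\chi\eta$ and $\eta\eta$. Then $T_{vv}\propto\bar\varphi_0\varphi_0$, $T_{uu}\propto\bar\varphi_2\varphi_2$ and $T_{u\bar w}\propto\bar\varphi_1\varphi_2$. Only contractions of a $\varphi_i$ with a $\bar\varphi_j$ occur, and on the plane they vanish for $i\ne j$ by rotation invariance.

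Suppose that $x_1$ lies on the plane. It follows that $\langle T_{uu}(x_1)T_{vv}(x_2)T(x_3)\rangle$ vanishes for the Weyl and Maxwell fields, and that $\langle T_{u\bar w}(x_1)T_{vv}(x_2)T(x_3)\rangle$ vanishes for the Maxwell field.

\subsection{The case $n_s\ne0$}

For the conformal scalar field $\varphi$ we have
\[
 T_{vv}=\tfrac23(\partial_v\varphi)^2-\tfrac13\varphi\,\partial_v^2\varphi,
\]
and similarly for $T_{uu}$. On the plane the two-point function is $-1/(4\pi^2uv)$. The function $\langle T_{uu}T_{vv}T_{uu}\rangle_s$ is thus $8(-4\pi^2)^{-3}$ times a function of the $v_i$ times a function of the $u_i$. With $\alpha=1/v_{12}$ and $\beta=1/v_{23}$, the first function is
\[
 \frac1{v_{13}}\Bigl(-\frac23\alpha^2\beta^2-\frac13\alpha^3\beta-\frac13\alpha\beta^3\Bigr)=-\frac{v_{13}}{3v_{12}^3v_{23}^3}.
\]
With $(c_0,c_1,c_2)=(-\frac16,\frac23,-\frac13)$, the second is
\[
 \sum_{j,l=0}^2\frac{c_jc_l\,(4-j-l)!}{u_{12}^{j+1}u_{23}^{l+1}u_{13}^{5-j-l}}=\frac2{3u_{12}u_{23}u_{13}^5}.
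\]
On the plane we therefore have, in the given theory,
\[
 \langle T_{uu}(x_1)T_{vv}(x_2)T_{uu}(x_3)\rangle=\frac{n_s}{36\pi^6}\,\frac1{u_{12}u_{23}u_{13}^5}\,\frac{v_{13}}{v_{12}^3v_{23}^3}.
\]
The integral of $(u_{12}-\rmi0)^{-1}(u_{23}-\rmi0)^{-1}$ over $u_2$ is $2\pi\rmi(u_{13}-\rmi0)^{-1}$. Take
\[
 A=\int f_1(u)f_2(v)T_{uu}(u,v,0)\,\der u\,\der v,\qquad m_j=\int f_2(v)v^{-j}\der v,
\]
with $0\ne f_1\in C_0^\infty(\R)$ and $f_2\in C_0^\infty((-\infty,0))$. Then
\[
 o(A,A)=\frac{n_s}{9\pi^5}\,\Im(\bar m_2m_3)\iint\frac{\overline{f_1(u_1)}f_1(u_3)}{(u_{13}-\rmi0)^6}\,\der u_1\der u_3 .
\]
The double integral is real and nonzero. Indeed, it is a nonzero real multiple of the integral of $|\xi|^5|\hat f_1(\xi)|^2$ over a half-line. The moments $m_2,m_3\in\C$ can be prescribed freely, so $o(A,A)$ can be made negative.

\subsection{The case $n_s=0$, $n_f\ne0$}

We now take
\[
 A_1=\int f_1(u)f_2(v)T_{uw}(u,v,0)\,\der u\,\der v,\qquad m_3=0 .
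\]
Only the Weyl field contributes to $o(A_1,\cdot)$. Of the fields in \eqref{eq:Tuw}, only $\bar\chi$ has a nonzero contraction with $T_{vv}(x_2)$ on the plane. The last term of \eqref{eq:Tuw} therefore drops out.

If the third operator is $T_{uw}$ on the plane, the same remark applies to it. The dependence of the three-point function on the $v_i$ is then given by the factor
\[
 v_{13}^{-1}\bigl(v_{12}^{-2}\lr_{v_2}v_{23}^{-2}\bigr)=-2v_{12}^{-3}v_{23}^{-3}.
\]
Since $m_3=0$, this gives $o(A_1,A_1)=0$. It suffices to find $A_1$ as above and $A_2$ with $o(A_1,A_2)\ne0$. Then $o$ is negative on $A_1+\epsilon A_2$ for a small $\epsilon\in\C$ of suitable phase.

Let $A_2$ be $T_{vv}$ smeared over the plane $w=1$. Put $v_1=-\alpha$, $v_2=0$, $v_3=-\beta$ and $U=u_{13}$. The three contractions are
\[
 \langle\bar\chi(x_1)\chi(x_2)\rangle\propto\frac1{u_{12}v_{12}^2},\qquad
 \langle\bar\chi(x_2)\chi(x_3)\rangle\propto\frac{u_{23}}{(u_{23}v_{23}-1)^2},\qquad
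 \langle\eta(x_1)\bar\chi(x_3)\rangle\propto\frac1{E^2},
\]
where $E=x_{13}^2=U(\beta-\alpha)-1$. The second is holomorphic for $\Im u_2<0$ and decays there. Integration over $u_2$ therefore picks up the residue at $u_2=u_1$. After applying $\lr_{v_2}$, the first two contractions and the third become, up to nonzero constants,
\[
 F_1=\frac{UE}{\alpha^3(U\beta-1)^3},\qquad F_2=\frac1{E^2},
\]
respectively. The remaining derivatives are those in \eqref{eq:Tuw} at $x_1$ and $\lr_v$ at $x_3$. Away from its poles, the kernel of $o(A_1,A_2)$ is thus a nonzero multiple of
\[
 \mathcal K=\partial_\beta F_1\,\partial_UF_2-2(\partial_\beta\partial_UF_1)F_2-F_1\,\partial_\beta\partial_UF_2+2\,\partial_UF_1\,\partial_\beta F_2 .
\]

If $o(A_1,A_2)$ vanished for all admissible test functions, then $\alpha^3\mathcal K$ would be independent of $\alpha>0$. Fix $U<0$ and $\beta>0$. The function $E$ vanishes at $\alpha=\beta-1/U>0$, and there $\partial_\beta E\,\partial_UE=1$. Near this point
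\[
 \alpha^3\mathcal K=-\frac{12\,U}{(U\beta-1)^3}\,E^{-3}+O(E^{-2}).
\]
So $\alpha^3\mathcal K$ has a pole in $\alpha$ and is not constant. This completes the proof of Proposition~\ref{prop:one}.\qed

\end{document}
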